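# Query-optimal quantum image segmentation based on grayscale morphology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Top hat and bottom hat transformations allow an unevenly lit image to be segmented with one threshold. Liu, Wang and Cui gave a quantum circuit for this task with $O(n^2+q)$ gates, for a $2^n\times2^n$ image with $q$-bit pixels and a five-pixel cross as structuring element. Larger objects require larger elements. This paper gives a segmentation circuit for every digitally convex element with $k$ pixels, including discs and polygons of any orientation and aspect ratio. It makes $O(\sqrt k)$ queries to the image, with a constant independent of the shape, and we prove this optimal. Classical algorithms need $\Omega(k)$ queries to label a pixel. To our knowledge, the best previous quantum bound for general convex elements was $O(k^{3/4})$, and near-optimal bounds were known only for rectangles. For discs and polygons with a bounded number of sides, the circuit has $O(\sqrt k\,(n+q)\operatorname{polylog}k)$ gates. For the five-pixel cross, $O(n+q)$ gates suffice with no error. Convexity cannot be dropped: a cross with long arms requires $\Omega(k)$ quantum queries.

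## I. Introduction

Segmentation separates the objects in an image from their background. Under uneven lighting, the background has to be estimated and removed first. Grayscale morphology does this with a structuring element that is too large to fit inside the objects. The size of this element is therefore a main parameter of the problem, and it grows with the resolution.

Quantum image processing starts from a representation of the image. FRQI [1] stores gray values in amplitudes. NEQR [2] stores them in a register entangled with the position, so that they can be compared by reversible arithmetic. We use NEQR.

In 2014, Caraiman and Manta [3] studied histogram-based quantum segmentation. In 2015, Yuan et al. [4] used Grover search for grayscale dilation and erosion. Nesting two such searches gives $O(k)$ queries for an element with $k$ pixels. Liu, Wang and Cui [5] then built complete top hat and bottom hat segmentation circuits for the five-pixel cross, with $O(n^2+q)$ gates apart from image preparation. Wang and Liu [6] obtained the same bound for a local adaptive threshold. These last two constructions store a shifted image for each point of the window, so their size would grow at least linearly in $k$.

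Better bounds follow from work on query complexity, because labeling a pixel amounts to finding an obstacle-free translate of the element (Lemma 1).

In 2012, Childs, Kimmel and Kothari [7] evaluated formulas with $N$ inputs and $G$ unbounded fan-in gates using $O(N^{1/2}G^{1/4})$ queries. For convex elements this gives $O(k^{3/4})$. In 2025, Khadiev et al. [8] obtained the same exponent for an empty square through a given pixel. In 2026, Gala and Shah [9] tested the translates of an axis-parallel rectangle by constructing four staircases, each with $O(\sqrt k\log^2k)$ queries. Theirs is the closest technique to ours, and it relies on the corners of a rectangle being quadrants.

A recent report [10, §10.33.18] lists further progress on empty squares and rectangles. Its exact bounds were not available to us, so we claim no priority for axis-parallel rectangles. Elbassioni and Ray [11] construct envelopes of $N$ lines with $h$ pieces in $\widetilde O(\sqrt{Nh})$ queries. Our algorithm also uses envelopes, but never constructs one in full.

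The contributions of this paper are the following.

- For every digitally convex element, a segmentation circuit with $O(\sqrt k)$ queries is given, together with a bound on its gates (Theorem 1).
- For the task of [5], the gate count is lowered from $O(n^2+q)$ to $O(n+q)$ by an exact circuit without resets (Proposition 1). This part is elementary.
- Lower bounds show that $\sqrt k$ is optimal for each convex element, that long crosses need order $k$ queries, and that reading out the whole segmented image needs order $4^n$ queries (Theorem 2).

Several ingredients are borrowed. Thresholding commutes with flat morphology [12]. The monotonicity in Lemma 3 underlies classical matrix searching and distance transforms [13], [14]. Combining subproblems at the square root of the sum of their squared costs comes from variable-time search and quantum divide and conquer [15], [16]. The new step is a weight on sets of translations that bounds the number of pixels still worth examining, and whose total falls by a large factor under subdivision (Lemmas 4 and 5).

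Section II fixes the model and the morphological operations. Section III constructs the circuit units and Section IV analyzes their complexity. Section V works through an example, and Section VI concludes.

## II. Related work

### A. NEQR

An image is a function $F:\mathbb Z_{2^n}^2\to\{0,\dots,2^q-1\}$. Coordinates are cyclic, as in [5]. The NEQR state

$$|F\rangle=\frac1{2^n}\sum_p|p\rangle|F(p)\rangle$$

is prepared by Hadamard gates followed by the loading operation

$$O_F|p\rangle|y\rangle=|p\rangle|y\oplus F(p)\rangle .$$

One use of $O_F$ is a *query*. In [5], preparation is assigned cost zero and is repeated to obtain shifted images. We count queries and the remaining one- and two-qubit gates separately, so our gate count corresponds to the complexity in [5]. No quantum random-access memory is assumed beyond $O_F$.

### B. Classical grayscale morphology

**1) Grayscale dilation and erosion.** A flat structuring element is a set $B\subset\mathbb Z^2$ with $k\ge2$ points. It is *digitally convex* if $B=\operatorname{conv}(B)\cap\mathbb Z^2$. The lattice points of any bounded convex region form such a set, and the five-pixel cross is an example. Dilation and erosion are

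$$(F\oplus B)(p)=\max_{a\in B}F(p-a),\qquad (F\ominus B)(p)=\min_{a\in B}F(p+a).$$

**2) Bottom hat transformation and top hat transformation.** The opening $F\circ B=(F\ominus B)\oplus B$ satisfies

$$(F\circ B)(p)=\max_{t\in-B}\ \min_{z\in B+t}F(p+z).\tag{1}$$

For an integer threshold $1\le\tau<2^q$, top hat segmentation is the binary image

$$S(p)=1\iff F(p)-(F\circ B)(p)\ge\tau .\tag{2}$$

The bottom hat transformation of $F$ by $B$ equals the top hat transformation of $2^q-1-F$ by $-B$. All results below therefore hold for both.

An *$\varepsilon$-segmentation circuit* is a unitary circuit $V$, built for given $B$ and $\tau$, such that for every image and every unit vector $(\psi_p)$,

$$\Big\|V\sum_p\psi_p|p\rangle|0\rangle|0\cdots0\rangle-\sum_p\psi_p|p\rangle|S(p)\rangle|0\cdots0\rangle\Big\|\le\varepsilon .\tag{3}$$

On the uniform superposition it prepares the NEQR state of $S$, with the auxiliary qubits cleared.

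## III. Quantum image segmentation algorithm for convex structuring elements

### A. Quantum operations

**(1) Adder and comparator.** Two $N$-bit integers can be added or compared reversibly with $O(N)$ gates and depth $O(\log N)$ [17]. In particular, a cyclic shift by any offset costs $O(n)$ gates.

**(2) Minimum finding** [18]. Given a circuit that evaluates a totally ordered key on $N$ indices, an index of minimum key can be found with error at most $\eta$ using $O(\sqrt N\log(1/\eta))$ evaluations.

**(3) Search with a bounded-error test** [19]. Suppose a circuit computes a bit $f(j)$ with error at most $1/10$ for each of $N$ indices. Then the OR of these bits can be computed with error at most $\eta$ by $O(\sqrt N\log(1/\eta))$ uses of the circuit and its inverse.

We run operations (2) and (3) for a fixed number of steps and defer their measurements. Their other gates perform index arithmetic, comparisons, majority votes and reflections on the workspace. These increase the gate count by a factor of at most $\operatorname{polylog}(2N)$.

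**(4) Obstacle test.** Fix a pixel $p$. An offset $z\in\mathbb Z^2$ is an *obstacle* if

$$F(p+z)+\tau\le F(p).\tag{4}$$

This can be tested exactly with $O(1)$ queries and $O(n+q)$ gates. The points $t\in-B$ are the *candidates*. A candidate is *free* if $B+t$ contains no obstacle, and *blocked* otherwise.

**Lemma 1.** *$S(p)=0$ if and only if some candidate is free.*

*Proof.* By (2), $S(p)=0$ means $(F\circ B)(p)>F(p)-\tau$. By (1), this means that for some $t\in-B$, no $z\in B+t$ satisfies (4). ∎

This already settles the element used in [5].

**Proposition 1.** *For the five-pixel cross there is an exact segmentation circuit with 26 queries and $O(n+q)$ gates. Its depth apart from the queries is $O(\log(n+q))$.*

*Proof.* The five translates $B+t$ lie in the 13-point set $|z_1|+|z_2|\le2$. For each of these offsets, compute $p+z$ in a new register and load $F(p+z)$. Evaluate (4) for the 12 nonzero offsets. By Lemma 1, $S(p)$ is a fixed Boolean function of the 12 results. Write it to the output qubit and reverse the preceding steps. ∎

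**(5) Row test.** Let a row of $\ell$ consecutive pixels slide along its own line over at most $\ell$ consecutive positions. At most $2\ell-1$ pixels are involved, and each obstacle among them blocks a prefix or a suffix of the positions. Two minimum findings give the longest blocked prefix and suffix. Thus the unblocked positions form an interval, which is found with $O(\sqrt\ell)$ queries at any fixed error.

If a digitally convex $B$ lies on a line, one row test computes $S(p)$. In the rest of this section, $B$ is digitally convex and does not lie on a line.

### B. The quantum image segmentation algorithm

The algorithm searches for a free candidate by subdividing the plane of translations into square cells. The obstacles are divided by direction into a constant number of classes. The translations blocked by one class are those above a Lipschitz curve, which we call its envelope.

For each envelope passing near a cell, the cell keeps two obstacles as a *record*. The record confines all relevant obstacles of that class to a thin band. The *weight* of the cell measures the size of these bands.

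The subdivision factor $b\ge256$ is a power of two. It is an absolute constant, chosen in Section IV. Until then, $O_b(\cdot)$ marks constants that depend on it.

**Algorithm 1.** Segmentation of a pixel $p$, which may be in superposition.

1. Cover the candidates by a constant number of root cells and compute their records.
2. Discard the cells that are found to be completely blocked. Process each remaining cell as follows.
   - If no envelope passes near it, report whether it contains a candidate.
   - Otherwise, if it is a leaf, apply the leaf test.
   - Otherwise, split it into $b^2$ children and compute their records. Group the children by weight, and run a quantum search in each group with Step 2 as the test.
3. Set $S(p)=0$ if a free candidate is reported, and $S(p)=1$ otherwise.
4. Amplify by majority vote, copy the result and reverse the computation.

### C. Quantum circuit implementation of the algorithm

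**(1) Normalization of the structuring element.** This step is a standard lattice-width reduction. It is done classically when the circuit is built. Translating $B$ does not change the family of sets $B+t$, $t\in-B$.

**Lemma 2.** *There are integers $W\ge H\ge1$ with $WH\le8k$ such that, after a linear change of coordinates and a translation of $B$, the following hold.*

- *The pixel lattice is $\Lambda=\frac1W\mathbb Z\times\frac1H\mathbb Z$.*
- *$K=\operatorname{conv}(B)$ has bounding box $[0,1]^2$ and contains a disc of radius $1/32$.*
- *For each integer $0<j<H$, the horizontal chord of $K$ at height $j/H$ has length at least $1/(4H)$.*

*Proof.* Choose a nonzero integer linear form whose width $H$ on $K$ is smallest. It is primitive, so a change of lattice basis makes it the vertical coordinate. Join a lowest and a highest point of $B$ by a segment. After an integer horizontal shear, this segment has horizontal extent at most $H/2$.

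Let $W$ be the horizontal width of $K$, and let $\lambda$ be the length of its longest horizontal chord. Minimality gives $W\ge H$. Every horizontal chord meets the segment, so $W\le H/2+2\lambda$. Hence $\lambda\ge W/4$.

Chord length is a nonnegative concave function of height. The chords at interior integer heights therefore have length at least $\lambda/H$, and the area of $K$ is at least $\lambda H/2\ge WH/8$. By Pick's theorem the area is less than $k$.

Now divide the two coordinates by $W$ and $H$. The area becomes at least $1/8$ and the perimeter at most 4. The inradius of a planar convex body is at least its area divided by its perimeter, which gives $1/32$. ∎

Put $\rho=1/64$. Rounding the center of the disc gives a point $o\in\frac1{256}\mathbb Z^2$ such that $K$ contains the disc of radius $\rho$ about $o$.

All candidates lie in $[-1,0]^2$. All offsets that matter lie in $P=\Lambda\cap[-1,1]^2$, and $|P|\le9WH\le72k$. For a real point $t$, we say that an obstacle $z\in P$ *blocks* $t$ if $z-t\in K$. Since $B=K\cap\Lambda$, this agrees with the earlier definition for candidates.

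The *root cells* are the $(b+1)^2$ half-open grid squares of side $1/b$ that meet $[-1,0]^2$. A cell of side $\delta$ is a *leaf* if $\delta\le1/(4H)$. Otherwise it has $b^2$ children of side $\delta/b$. Every cell therefore satisfies

$$\delta W\ge\delta H\ge\frac1{4b}.\tag{5}$$

**(2) Envelopes.** Fix a root cell with center $c$. Every $z\in P$ has $|z-c-o|\le3$, and every $t$ in the closed root cell has $|t-c|\le\rho/4$.

Rational points are dense on the unit circle. We can therefore fix an absolute number $m$ of rational orthonormal frames such that every vector of length at most 3 has, in at least one frame, coordinates $(u,v)$ with

$$|u|\le\rho/4,\qquad v\ge0.\tag{6}$$

In frame $i$, write $(u_z,v_z)$ for the coordinates of $z-c-o$, and $(s_t,r_t)$ for those of $t-c$. *Class $i$* is the set $P_i$ of offsets $z\in P$ for which $(u_z,v_z)$ satisfies (6). The classes cover $P$ and may overlap.

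Let $g_i$ be the upper boundary function of $K-o$ in frame $i$. It is concave and takes values in $[0,2]$ on $[-\rho,\rho]$. Hence it is $L$-Lipschitz on $[-\rho/2,\rho/2]$, where $L=4/\rho$.

Take $z\in P_i$ and $t$ in the root cell. Then $|u_z-s_t|\le\rho/2$ and $v_z-r_t\ge-\rho/4$. At such an abscissa, the inscribed disc shows that the lower boundary of $K-o$ is below $-\rho/4$. Only the upper boundary matters, so

$$z-t\in K\iff r_t\ge h_z(s_t),\qquad h_z(s)=v_z-g_i(u_z-s).\tag{7}$$

For $|s|\le\rho/4$, define the envelope

$$E_i(s)=\min\{h_z(s):z\in P_i\text{ is an obstacle}\},$$

with $E_i=+\infty$ if the class has no obstacle. By (7), class $i$ blocks $t$ exactly when $r_t\ge E_i(s_t)$.

A finite envelope is $L$-Lipschitz. Its *witness* $w_i(s)$ is the minimizing obstacle with the smallest $u_z$. It is unique, because $u_z$ and $h_z(s)$ determine $z$. Write $\mu_i(s)$ for the $u$-coordinate of $w_i(s)$.

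**Lemma 3.** *The function $\mu_i$ is nondecreasing.*

*Proof.* If $u_z<u_{z'}$, concavity of $g_i$ shows that

$$h_z(s)-h_{z'}(s)=v_z-v_{z'}+g_i(u_{z'}-s)-g_i(u_z-s)$$

is nondecreasing in $s$. Suppose that $s<s'$, $z'=w_i(s)$, $z=w_i(s')$ and $u_z<u_{z'}$. The tie rule gives $h_z(s)>h_{z'}(s)$. Then $h_z(s')>h_{z'}(s')$, which contradicts $z=w_i(s')$. ∎

**(3) Records and pixel lists.** Let $Q$ be a cell of side $\delta$ within the root. In frame $i$, let $(s_Q,r_Q)$ be its center, and let $[s^-,s^+]$ be the projection of its closure on the first axis. Every point of the closure is within $\delta$ of the center, so $s^+-s^-\le2\delta$. Put $A=2L+1$. The Lipschitz bound gives three cases.

- If $E_i(s^-)>r_Q+A\delta$, class $i$ blocks no point of $Q$. It is dropped for $Q$ and all descendants of $Q$.
- If $E_i(s^-)<r_Q-A\delta$, class $i$ blocks every point of $Q$. The cell is discarded.
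- Otherwise class $i$ is *active* in $Q$, unless it was dropped earlier.

The *record* of a retained cell consists of its position, its set $I(Q)$ of active classes, and the witnesses $w_i(s^-)$, $w_i(s^+)$ for each $i\in I(Q)$. Its *weight* is

$$\Phi(Q)=WH\,\delta\sum_{i\in I(Q)}\big(\Delta_i(Q)+\delta\big),\qquad \Delta_i(Q)=\mu_i(s^+)-\mu_i(s^-).\tag{8}$$

The weight is computed from the record without queries. A root has weight $O(k)$. If $I(Q)\neq\emptyset$, then Lemma 3 and (5) give

$$\Phi(Q)\ge WH\delta^2\ge\frac1{16b^2}.\tag{9}$$

**Lemma 4.** *For each $i\in I(Q)$, the record determines an explicitly indexed list $U_i(Q)$ of $O_b(\Phi(Q))$ lattice points that contains $w_i(s)$ for every $s\in[s^-,s^+]$.*

*Proof.* Let $z=w_i(s)$ and $\alpha=\mu_i(s^-)$. Lemma 3 gives $\alpha\le u_z\le\alpha+\Delta_i(Q)$. Also,

$$E_i(s^-)\le h_z(s^-)\le h_z(s)+2L\delta=E_i(s)+2L\delta\le E_i(s^-)+4L\delta .$$

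Since class $i$ is active, it follows that

$$|v_z-g_i(u_z-s^-)-r_Q|\le(A+4L)\delta .$$

Put $C_1=A+5L+1$. Taking $j=\lfloor(u_z-\alpha)/\delta\rfloor$ shows that $(u_z,v_z)$ is within distance $C_1\delta$ of one of the points

$$\big(\alpha+j\delta,\ r_Q+g_i(\alpha+j\delta-s^-)\big),\qquad 0\le j\le\lfloor\Delta_i(Q)/\delta\rfloor .\tag{10}$$

Convert these points to the coordinates of Lemma 2. Around each one, list the points of $\Lambda$ in the axis-parallel square of side $2C_1\delta$. By (5), one square has at most

$$(2C_1\delta W+1)(2C_1\delta H+1)=O_b(WH\delta^2)$$

points. There are at most $1+\Delta_i(Q)/\delta$ squares, which gives the stated length. An entry is indexed by $j$ and two integer offsets. ∎

The list is not stored: each entry is computed from its index. To find $w_i(s)$, give the obstacles in $P_i$ the lexicographic key $(h_z(s),u_z)$, give all other entries the key $+\infty$, and apply minimum finding. This takes $O_b(\sqrt{\Phi(Q)})$ queries.

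**(4) Cell refinement.** The projection of a child lies inside that of its parent. Hence at most $2mb^2$ minimum findings on the parent's lists classify all children and produce their records. The next lemma is the source of the speedup.

**Lemma 5.** *There is an absolute constant $C_2$, independent of $b$, such that the retained children $Q'$ of a cell $Q$ satisfy*

$$\sum_{Q'}\Phi(Q')\le\frac{C_2}{b}\,\Phi(Q).\tag{11}$$

*Proof.* Fix $i\in I(Q)$ and put $\delta'=\delta/b$. Consider the projection intervals of the children in which class $i$ is active. If the interval of $Q'$ contains $s$, then

$$|s_{Q'}-s|\le\delta',\qquad |r_{Q'}-E_i(s)|\le(A+2L)\delta' .$$

So $Q'$ lies in the disc of radius $(A+2L+2)\delta'$ about $(s,E_i(s))$. The children are disjoint and each has area $\delta'^2$. Therefore $s$ belongs to at most $C_2=\lceil\pi(A+2L+2)^2\rceil$ of the intervals.

Greedy coloring in order of left endpoints splits the intervals into $C_2$ families, each pairwise disjoint. Every interval has $1/b$ of the length of the parent's interval, so a family has at most $b$ members. By Lemma 3, the increments $\Delta_i(Q')$ within a family sum to at most $\Delta_i(Q)$. Hence

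$$\sum_{Q':\,i\in I(Q')}\delta'\big(\Delta_i(Q')+\delta'\big)\le C_2\,\frac\delta b\,\big(\Delta_i(Q)+\delta\big).$$

Multiply by $WH$ and sum over $i\in I(Q)$, using $I(Q')\subseteq I(Q)$. ∎

**(5) Leaf test.** When $B$ is elongated, a leaf can still contain many candidates.

**Lemma 6.** *Given the record of a leaf $Q$ with $I(Q)\ne\emptyset$, one can decide whether $Q$ contains a free candidate with error at most $1/10$ and $O_b(\sqrt{\Phi(Q)})$ queries.*

*Proof.* Since $\delta<1/H$ and $K$ is convex, the candidates in $Q$ are consecutive points of one lattice row. There are at most $M=\lfloor\delta W\rfloor+1$ of them. By (5) and (9), $M=O_b(\Phi(Q))$.

Call a row of $B$ *short* if it has fewer than $M-1$ points. By Lemma 2, each interior chord has length at least $\delta$, so it contains at least $M-1$ lattice points. Only the top and bottom rows can be short.

As $t$ runs over the candidates in $Q$, a given obstacle can meet $B+t$ in only one row of $B$. If that row is not short, the obstacle blocks a prefix or a suffix of the candidates.

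Let $U$ be the concatenation of the lists $U_i(Q)$. By two minimum findings on $U$, find the longest prefix and the longest suffix blocked by a single obstacle, and delete both. If a remaining candidate $t$ is blocked, it is blocked by some active class $i$, and hence by $w_i(s_t)\in U$. This witness must lie in a short row of $B+t$, or $t$ would have been deleted. So a remaining candidate is free exactly when its short rows contain no obstacle.

Suppose there are two short rows, of lengths $\ell_1\ge\ell_2\ge1$. Cut the remaining candidates into blocks of at most $\ell_1$ positions and search over the blocks by operation (3). To test a block, apply the row test to the first row and cut the resulting interval into blocks of at most $\ell_2$ positions. Then search over these with the row test for the second row. The number of queries is

$$O\Big(\sqrt{M/\ell_1}\,\big(\sqrt{\ell_1}+\sqrt{\ell_1/\ell_2}\,\sqrt{\ell_2}\big)\Big)=O(\sqrt M).$$

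With one short row, omit the inner search. With none, report whether any candidate remains. The nesting depth is constant, so constant amplification gives the stated error. ∎

## IV. Circuit complexity analysis

### A. Upper bound

Let $e$ be the number of vertices of $\operatorname{conv}(B)$. In normalized coordinates, the vertices, cell corners and witnesses are rationals with $O(\log k)$ bits. Each geometric quantity in Section III is obtained from them by a constant number of arithmetic operations and scans over the $e$ edges. Records hold lattice points, so bit lengths do not grow during the recursion.

Evaluating $g_i$, a list entry, a key or membership in $K$ thus takes $O(e\operatorname{polylog}k)$ gates. Converting a lattice point to an image offset applies a fixed integer matrix modulo $2^n$ to $O(\log k)$-bit integers, which takes $O(n\log k)$ gates.

Put $\gamma=(n+q+e)\log^\kappa k$ for a sufficiently large absolute constant $\kappa$. We say that a circuit has *cost* $T$ if it uses at most $T$ queries and at most $T\gamma$ gates. The units in Table I have constant nesting depth, so $\gamma$ absorbs the gate overhead of their searches.

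**Table I.** Cost of the circuit units at fixed error.

| Unit | Cost |
|---|---|
| Obstacle test, list entry or key | $O_b(1)$ |
| Row test of length $\ell$ | $O_b(\sqrt\ell)$ |
| Record of a root, by minimum finding on $P$ | $O_b(\sqrt k)$ |
| Records of all children of $Q$ | $O_b(\sqrt{\Phi(Q)})$ |
| Leaf test | $O_b(\sqrt{\Phi(Q)})$ |

**Lemma 7.** *There are absolute constants $b$ and $D$ with the following property. For each cell size $\delta$ and each budget $\Psi$ with $WH\delta^2\le\Psi=O(k)$, there is a circuit of cost at most $D\sqrt\Psi$ that takes the record of a cell $Q$ of side $\delta$ with $0<\Phi(Q)\le\Psi$, and decides with error at most $1/10$ whether $Q$ contains a free candidate.*

*Proof.* We use induction from the leaves upward. Lists are padded to the length allowed by $\Psi$, so the layout of the circuit does not depend on the image. Lemma 6 handles leaves.

For any other cell, first compute the records of the children. In a retained child with no active class, every candidate is free. To decide whether it contains a candidate, search its $O_b(WH\delta^2)$ lattice points for a member of $-K$. All of this can be done with total error $1/20$ at cost $O_b(\sqrt\Psi)$. The records are subsequently used only as controls, so we may treat them as measured and condition on their being correct.

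It remains to search the children of positive weight. Take $b\ge C_2$, and put

$$J=3\log_2b,\qquad \Psi_j=\frac{2^j\Psi}{b^3},\qquad N_j=\Big\lfloor\frac{2C_2b^2}{2^j}\Big\rfloor\qquad(0\le j\le J).$$

Assign a child to the first group $j$ with $\Phi(Q')\le\Psi_j$. Such a group exists by (11), since $\Psi_J=\Psi$.

Group $j$ has at most $N_j$ members. For $j=0$ this holds because there are only $b^2$ children. For $j\ge1$ it follows from (11), because each member has weight greater than $\Psi_j/2$. Moreover,

$$N_j\Psi_j\le 2C_2\Psi/b.\tag{12}$$

Groups with $N_j=0$ or $\Psi_j<WH(\delta/b)^2$ are empty and are omitted. Pad each other group to $N_j$ slots with dummies that answer no. Search it by operation (3) with error $1/(20(J+1))$, using the inductive circuit with budget $\Psi_j$ as the test. The total error is at most $1/10$.

Since $N_j\le2b^3$, the number of groups, the amplification and the gate overhead together contribute a factor of at most $(\log_2 b)^{C_3}$, where $C_3$ is absolute. Loading records into slots costs $O_b(1)$ in total, which is $O_b(\sqrt\Psi)$ by (9). By (12), the whole cost is at most

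$$D_1\sqrt\Psi+(\log_2b)^{C_3}\sqrt{2C_2/b}\;D\sqrt\Psi .$$

Here $D_1$ depends only on $b$, and is taken large enough to cover the leaves as well. Fix $b$ so that $(\log_2b)^{C_3}\sqrt{2C_2/b}\le1/2$, and then put $D=2D_1$. ∎

**Theorem 1.** *Let $B$ be digitally convex with $k\ge2$ points, let its convex hull have $e$ vertices, and let $0<\varepsilon\le1/2$. There is an $\varepsilon$-segmentation circuit with*

$$O\big(\sqrt k\,\log(1/\varepsilon)\big)\ \text{queries}\qquad\text{and}\qquad O\big(\sqrt k\,(n+q+e)\operatorname{polylog}(k)\log(1/\varepsilon)\big)\ \text{gates}.$$

*All constants are absolute. For a digital disc of integer radius, $e$ can be replaced by 1.*

*Proof.* If $B$ lies on a line, use the row test. Otherwise compute the records of the constantly many roots. Apply Lemma 7 with a budget $O(k)$ to the retained roots of positive weight. In those of weight zero, search for a candidate. By Lemma 1, after constant amplification this computes $S(p)$ with error at most $1/10$ at cost $O(\sqrt k)$.

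A majority vote over $O(\log(1/\varepsilon))$ runs lowers the error to $\varepsilon^2/4$. Run this circuit, copy its answer and run its inverse. For each basis state $|p\rangle$, the result is within $2\sqrt{\varepsilon^2/4}=\varepsilon$ of $|p\rangle|S(p)\rangle|0\cdots0\rangle$. The position register is unchanged, so the error vectors for different $p$ are orthogonal. This proves (3).

For a disc of radius $a$, take $K$ to be the real disc scaled into the unit square, with $W=H=2a$ and $o$ its center. Then $B=K\cap\Lambda$ and $WH\le8k$. Also $M=1$ in Lemma 6, so no row is short. All the arguments apply, now with $g_i(u)=\sqrt{1/4-u^2}$.

Each value $h_z(s)$ is then a rational minus the square root of a rational. Such numbers are compared exactly by sign checks and at most two squarings. The points (10) need only be computed to within $\delta$, after increasing $C_1$ by one. These operations take $\operatorname{polylog}k$ gates. ∎

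A convex lattice polygon of area less than $k$ has $O(k^{1/3})$ vertices [20]. At fixed error, the gate count is therefore $O\big((\sqrt k\,(n+q)+k^{5/6})\operatorname{polylog}k\big)$ for every digitally convex element.

### B. Lower bounds

Measuring the output of an $\varepsilon$-segmentation circuit with $\varepsilon\le1/2$ gives $S(p)$ with error at most $1/4$. A lower bound for one pixel therefore applies to these circuits.

**Theorem 2.** *Let $B$ have $k\ge2$ points, and let its horizontal and vertical extents be less than $2^{n-1}$. For algorithms with error at most $1/3$, the following hold.*

*(a) Computing $S(p)$ requires $\Omega(\sqrt k)$ quantum queries and $\Omega(k)$ classical queries.*

*(b) If $B=\{(j,0),(0,j):|j|\le a\}$, so that $k=4a+1$, computing $S(p)$ requires $\Omega(k)$ quantum queries.*

*(c) Producing all of $S$ as a classical array requires $\Omega(4^n)$ quantum queries.*

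*Proof.* The points of $B-B$ are distinct modulo $2^n$. We use images with values in $\{0,\tau\}$, in which each variable pixel encodes one input bit. An image query is simulated with $O(1)$ bit queries. In (a) and (b), take $p=0$ and $F(0)=\tau$, so that the obstacles are the pixels of value 0.

(a) Fix a candidate $t_0$. Set $F=0$ outside $B+t_0$, and let the $k-1$ pixels of $B+t_0$ other than the origin be variable. Every other translate contains a point outside $B+t_0$ and is blocked. So $1-S(0)$ is the AND of $k-1$ bits. This needs $\Omega(\sqrt k)$ quantum queries [21] and $\Omega(k)$ classical queries.

(b) Set $F(x,0)=\tau$ for $|x|\le2a$. For $1\le x,y\le a$, set $F(x,-y)=\tau$ and let $F(x,y)$ be variable. Set all other pixels to 0.

A cross centered at $(0,y)$ with $y\ne0$ is blocked at its center. A cross centered at $(x,0)$ with $x\le0$ is blocked at $(x,1)$. For $1\le x\le a$, the cross centered at $(x,0)$ is free exactly when all variables in column $x$ equal $\tau$. So $1-S(0)$ is an OR of $a$ ANDs on disjoint sets of $a$ bits. This needs $\Omega(a)$ quantum queries [22].

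(c) Let $d$ be the difference of two distinct points of $B$. Its order in $\mathbb Z_{2^n}^2$ is even, so the pixels can be two-colored with $p$ and $p+d$ always of different colors. Set one color to 0 and let the other be variable. Every translate of $B$ contains a zero, so the opening vanishes and $S=F/\tau$. The output then determines the parity of $4^n/2$ bits, which needs $\Omega(4^n)$ quantum queries [23]. ∎

Theorems 1 and 2(a) determine the query complexity as $\Theta(\sqrt k)$ for every digitally convex element within this size limit. By (b), it is not enough for the element to be connected and convex along every row and column. By (c), neither this algorithm nor that of [5] gives an exponential speedup when the entire result must be read out. The gain applies to labeling chosen pixels and to preparing the segmented state for further quantum processing.

Table II compares the bounds. The second to fifth rows result from applying the cited methods through Lemma 1.

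**Table II.** Complexity comparison at fixed error. A dash means that no gate bound is compared.

| Method | Structuring element | Queries | Gates |
|---|---|---|---|
| Liu, Wang and Cui [5] | five-pixel cross | not counted | $O(n^2+q)$ |
| Nested search [4], [19] | any | $O(k)$ | – |
| Formula evaluation [7] | digitally convex | $O(k^{3/4})$ | – |
| Khadiev et al. [8] | square | $O(k^{3/4})$ | – |
| Gala and Shah [9] | axis-parallel rectangle | $\widetilde O(\sqrt k)$ | – |
| **Proposition 1** | five-pixel cross | 26 | $O(n+q)$ |
| **Theorems 1 and 2** | digitally convex | $\Theta(\sqrt k)$ | $O(\sqrt k\,(n+q+e)\operatorname{polylog}k)$ |
| **Theorems 1 and 2** | disc | $\Theta(\sqrt k)$ | $O(\sqrt k\,(n+q)\operatorname{polylog}k)$ |

## V. Example

No simulation or hardware experiment was performed. The following example of Lemma 1 and Proposition 1 can be checked by hand.

Take an $8\times8$ image with background 1 in columns 0 to 3 and background 4 in columns 4 to 7. Insert two objects, $F(1,2)=3$ and $F(5,5)=6$, where the first coordinate is the column. No global threshold separates the object values $\{3,6\}$ from the background values $\{1,4\}$. Use the five-pixel cross and $\tau=2$.

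- A pixel of value 1 has no obstacles, so its label is 0.
- For a pixel of value 4, all obstacles lie in columns 0 to 3. A cross centered in column 5 or 6 of the same row contains the pixel and avoids them, so its label is 0.
- For either object pixel, all four neighbors are obstacles. Every cross through the pixel contains one of them, so its label is 1.

The output marks exactly the two objects, and no eroded or dilated image is formed.

## VI. Conclusion

Top hat and bottom hat segmentation with a digitally convex element of $k$ pixels has quantum query complexity $\Theta(\sqrt k)$. This is the same order as a single erosion, although the opening compares $k$ erosions. For discs and polygons with a bounded number of sides, each query is accompanied by only $O((n+q)\operatorname{polylog}k)$ gates. For the five-pixel cross, the gate count falls from $O(n^2+q)$ to $O(n+q)$.

Theorem 1 is asymptotic. Its constants are very large and its qubit count has not been optimized, so it is not a proposal for present devices. As in [5], the gates inside the loading operation are not counted. Reducing the constants, and extending the bound to non-flat elements and three-dimensional images, are left open.

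## References

[1] P. Q. Le, F. Dong and K. Hirota, "A flexible representation of quantum images for polynomial preparation, image compression, and processing operations," *Quantum Inf. Process.* 10, 2011.

[2] Y. Zhang, K. Lu, Y. Gao and M. Wang, "NEQR: a novel enhanced quantum representation of digital images," *Quantum Inf. Process.* 12, 2013.

[3] S. Caraiman and V. I. Manta, "Histogram-based segmentation of quantum images," *Theor. Comput. Sci.* 529, 2014.

[4] S. Yuan, X. Mao, T. Li, Y. Xue, L. Chen and Q. Xiong, "Quantum morphology operations based on quantum representation model," *Quantum Inf. Process.* 14, 2015.

[5] W. Liu, L. Wang and M. Cui, "Quantum image segmentation based on grayscale morphology," arXiv:2311.11952.

[6] L. Wang and W. Liu, "A quantum segmentation algorithm based on local adaptive threshold for NEQR image," arXiv:2311.11953.

[7] A. M. Childs, S. Kimmel and R. Kothari, "The quantum query complexity of read-many formulas," *Proc. ESA*, 2012.

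[8] K. Khadiev, V. Remidovskii, T. Bikmullin and A. Khadieva, "Quantum algorithm for searching for the longest segment and the largest empty rectangle," arXiv:2512.03788.

[9] R. Gala and R. Shah, "Quantum algorithm with quadratic speedup for 2D pattern matching," arXiv:2611.17541.

[10] S. Senge, "LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026," arXiv:2612.01141.

[11] K. Elbassioni and S. Ray, "Batched Grover search for problems in computational geometry," arXiv:2612.11694.

[12] J. Serra, *Image Analysis and Mathematical Morphology*, Academic Press, 1982.

[13] A. Aggarwal, M. M. Klawe, S. Moran, P. Shor and R. Wilber, "Geometric applications of a matrix-searching algorithm," *Algorithmica* 2, 1987.

[14] P. F. Felzenszwalb and D. P. Huttenlocher, "Distance transforms of sampled functions," *Theory Comput.* 8, 2012.

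[15] A. Ambainis, "Quantum search with variable times," *Theory Comput. Syst.* 47, 2010.

[16] A. M. Childs, R. Kothari, M. Kovacs-Deak, A. Sundaram and D. Wang, "Quantum divide and conquer," arXiv:2210.06419.

[17] T. G. Draper, S. A. Kutin, E. M. Rains and K. M. Svore, "A logarithmic-depth quantum carry-lookahead adder," *Quantum Inf. Comput.* 6, 2006.

[18] C. Dürr and P. Høyer, "A quantum algorithm for finding the minimum," arXiv:quant-ph/9607014.

[19] P. Høyer, M. Mosca and R. de Wolf, "Quantum search on bounded-error inputs," *Proc. ICALP*, 2003.

[20] G. E. Andrews, "A lower bound for the volume of strictly convex bodies with many boundary lattice points," *Trans. Amer. Math. Soc.* 106, 1963.

[21] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, "Strengths and weaknesses of quantum computing," *SIAM J. Comput.* 26, 1997.

[22] A. Ambainis, "Quantum lower bounds by quantum arguments," *J. Comput. Syst. Sci.* 64, 2002.

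[23] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, "Quantum lower bounds by polynomials," *J. ACM* 48, 2001.
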